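# Interacting Fock spaces: a Hilbert–Schmidt threshold for free group factors and an exceptional period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the von Neumann algebra generated by the position operators of a one-mode type interacting Fock space with $d\ge2$ generators and arbitrary bounded positive weights. We prove that $M$ fails to be of type I exactly when the position operators are Hilbert–Schmidt perturbations of 2-periodic ones. In that case $M$ has an interpolated free group factor as a direct summand. For all other weights the commutant has dimension at most two, with one exception: for finite $d$ and weights of least period four, it is abelian and infinite-dimensional.

## 1. Introduction

Let $H$ be a complex Hilbert space with orthonormal basis $(e_i)_{i=1}^d$, where $2\le d\le\infty$, and let $\mathcal F=\mathbb C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$. We write tensor products by juxtaposition and denote the length of a homogeneous tensor by $|u|$. The symbol $(\cdot,\cdot)$ denotes the *bilinear* form for which the words in the $e_i$ are orthonormal. Put $\partial_h(gu)=(h,g)u$ for $g,h\in H$, and $\partial_h\Omega=0$.

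Let $\omega=(\omega_n)_{n\ge1}$ be a bounded sequence of positive numbers. Set $b_n=\sqrt{\omega_n}$, $\lambda_n=\omega_1\cdots\omega_n$ and $\omega_0=b_0=0$. After rescaling each particle space, the position operators become
$$s_hu=b_{|u|+1}\,hu+b_{|u|}\,\partial_hu .$$
We study $M=M(\omega)=\{s_{e_i}\}''$.

**Known results.**

- Constant weights give $L(\mathbb F_d)$, by Voiculescu [VDN].
- For $\omega=(1,t,t,\dots)$ and $d<\infty$, Ricard [R] proved that $M$ is $L(\mathbb F_d)$ or $L(\mathbb F_d)\oplus B(\ell^2)$. He also obtained partial results for other weights. For $d=\infty$ and $t\ne1$, Wysoczański [W] proved that $M$ is a type $\mathrm I_\infty$ factor.
- For $\omega=(\alpha,\beta,\alpha,\beta,\dots)$ and $d=\infty$, Crismale, Lu and Ricard [CLR] proved that $M$ is a $\mathrm{II}_1$ factor containing a copy of $L(\mathbb F_\infty)$.

We treat all bounded positive weights and all $d$. Consider the condition
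$$\sum_n d^{\,n}|\omega_n-\omega_n^0|^2<\infty\quad\text{for some }\omega^0=(\alpha,\beta,\alpha,\beta,\dots),\ \alpha,\beta>0. \tag{HS}$$
Here $\alpha=\beta$ is allowed, and for $d=\infty$ the condition means $\omega=\omega^0$. It says that the position operators of $\omega$ and $\omega^0$ differ by Hilbert–Schmidt operators.

For $d<\infty$ put $\kappa=\sum_ie_ie_i$ and define the formal vector
$$\zeta=\sum_{k\ge0}(-1)^k\frac{b_1b_3\cdots b_{2k-1}}{b_2b_4\cdots b_{2k}}\,\kappa^k .$$
It satisfies $s_h\zeta=0$ for all $h$. It lies in $\mathcal F$ exactly when $\sum_kd^k\prod_{j\le k}\omega_{2j-1}/\omega_{2j}<\infty$.

**Theorem A.**

1. If (HS) holds, then $M$ has a direct summand isomorphic to $M(\omega^0)$, and hence one that is an interpolated free group factor.
2. If $d<\infty$ and $\omega$ is periodic with least period 4, then $M'$ is abelian and has a nonzero diffuse summand.
3. In every other case $M=B(\mathcal F)$, unless $d<\infty$ and $\zeta\in\mathcal F$, in which case $M=\mathbb C\oplus B(\zeta^\perp)$.

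In particular, **$M$ is of type I if and only if (HS) fails**. Whenever $M$ is a factor, it is $B(\mathcal F)$ or an interpolated free group factor.

**Theorem B.** Let $\omega^0=(\alpha,\beta,\alpha,\beta,\dots)$.

1. If $d=\infty$, then $M(\omega^0)\cong L(\mathbb F_\infty)$. If $d<\infty$, then for some $t>1$ the algebra $M(\omega^0)$ is $L(\mathbb F_t)$ when $\beta\le d\alpha$, and $L(\mathbb F_t)\oplus\mathbb C$ when $\beta>d\alpha$.
2. If $d<\infty$ and $\sum_nd^{n/2}|\omega_n-\omega_n^0|$ is small enough, then $M(\omega)\cong M(\omega^0)$.

The main new result is Theorem A. Theorem B(1), which identifies the factor of [CLR], follows from Hartglass's theorem on graph algebras [H] once the parity projection is known to lie in $M$. We do not identify the complementary summand in A(1) for large perturbations; it can be nonzero, by [R]. The recently announced isomorphism of the free group factors (see [S2]) is not used.

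The proof attaches a conserved quantity to a nontrivial element of $M'$. This quantity forces a periodic right limit of $\omega$ (§3), then exponential convergence (§4), and finally either (HS) (§5) or exact period four (§6). Section 7 proves A(1) and Theorem B. Right limits are borrowed from the spectral theory of Jacobi matrices [LS].

## 2. The commutation equation

For an operator $T$ put $T(u,v)=(Tv,u)$ and $S(u,v)=(\lambda_{|u|}\lambda_{|v|})^{1/2}T(u,v)$. Commutation with $s_h$ reads
$$S(hu,v)+\omega_{|u|}S(\partial_hu,v)=S(u,hv)+\omega_{|v|}S(u,\partial_hv). \tag{2.1}$$
A *solution* is a bilinear form $T$ on the algebraic Fock space, bounded or not, for which (2.1) holds. Examples are the identity $I$ and, for $d<\infty$, the form $Z(u,v)=(\zeta,u)(\zeta,v)$.

The algebra $M'$ is closed under the transposition $T^\top(u,v)=T(v,u)$. Each $s_h$ reverses the parity of lengths, so $M'$ also contains the even and odd parts of its elements. Let $\tilde u$ denote the reversal of a tensor $u$.

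**Lemma 1.** Let $T\ne0$ be a solution, and let its *order* $L$ be the least value of $|u|+|v|$ with $T(u,v)\ne0$. There is a nonzero linear form $\xi$ such that $S(u,v)=\xi(\tilde uv)$ whenever $|u|+|v|=L$. In particular, a solution is determined by $T(\cdot,\Omega)$.

*Proof.* For $|u|+|v|=L-1$, equation (2.1) says $S(hu,v)=S(u,hv)$. ∎

**Proof of A(3) for $d=\infty$.** We iterate the weak limit used in [CLR]. Let $N$ be the number operator. For bounded $\chi$, we have $s_{e_i}\chi(N)s_{e_i}\to\omega_{N+1}\chi(N+1)$ weakly. Hence $\omega_{N+1}\cdots\omega_{N+j}\in M$ for all $j$.

Suppose $M'\ne\mathbb C$. Subtracting a scalar gives an element of $M'$ of order $L\ge1$. By Lemma 1, $\omega_{m+j}=\omega_{n+j}$ for all $j\ge1$ whenever $m+n=L$. Taking $n=0$ shows that $\omega$ is periodic. Taking $m-n\in\{1,2\}$ then shows that it is 2-periodic. ∎

From here through §6, $d<\infty$, and $e,f$ denote real orthonormal vectors. A bilinear form on $H$ that vanishes on all such pairs is a multiple of $(\cdot,\cdot)$.

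**Lemma 2.** Let $T$ be an even solution with $T(efu,v)=T(e^3fu,v)=0$ for all $e,f$ and all $|u|=|v|$. Then $T\in\mathbb CI+\mathbb CZ$.

*Proof.* Both $I$ and $Z$ satisfy the hypothesis, and on $H^{\otimes2}$ the form $T(\cdot,\Omega)$ is a multiple of $(\kappa,\cdot)$. After subtracting a combination of $I$ and $Z$, either $T=0$ or $T$ has order $2r+4$ with $r\ge0$. Suppose the latter.

Let $z=e+if$. Rotate the pair $(e,f)$ in its plane and take the highest Fourier coefficient in the angle. This gives $S(z^2u,v)=S(z^4u,v)=0$ for $|u|=|v|$. Since $(z,z)=0$, equation (2.1) gives
$$S(z^{j+1}u,v)=S(z^ju,zv)+\omega_{|v|}S(z^ju,\partial_zv)\qquad(j\ge1).$$
If $j\ge2$ and $|z^{j+1}u|=|v|+4$, the first term on the right vanishes. The map $\partial_z$ is surjective. Taking $j=3$ and then $j=2$, we obtain $S(z^2u,v)=0$ whenever $|z^2u|=|v|+4$.

Now apply Lemma 1, with $|x|=|y|=r$. The hypothesis $T(efu,v)=0$ gives
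$$\xi(xh_1h_2h_3h_4y)=(h_2,h_3)\,\xi'(xh_1h_4y)$$
for some form $\xi'$. The identity just proved says that this vanishes when $h_3=h_4=z$. The vectors $z$ span $H$, so $\xi'=0$, a contradiction. ∎

## 3. Currents and right limits

Fix $e$ and choose the real basis so that $e_1=e$ and $e_2=f$. An *$e$-root* is a homogeneous tensor $u$ with $\partial_eu=0$. If $|u|=m$, put $u_k=e^{k-m}u$ for $k\ge m$ and $u_k=0$ for $k<m$.

On the *chain* $(u_k)_{k\ge m}$, the operator $s_e$ acts as a half-line Jacobi matrix $J_m$. Thus $u_k=p_k^m(s_e)u$, where $p^m$ solves
$$xp_k=b_{k+1}p_{k+1}+b_kp_{k-1},\qquad p^m_{m-1}=0,\quad p^m_m=1. \tag{3.1}$$

A *branch word* is a nonempty word whose last letter is not $e$. Split such a word $w$ into maximal runs of equal letters, and use one polynomial from (3.1) for each run. Their product is a polynomial $g_w^l$ in the position operators with $g_w^ly=wy$ for every $y$ of length $l$ beginning with $e$. Its coefficients depend continuously on $\omega_{l+1},\dots,\omega_{l+|w|}$.

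Let $T\in M'$ and let $u,v$ be real unit $e$-roots. For a polynomial $q$, put $X_q(k,l)=(Tq(s_e)v_l,u_k)$, and write $X=X_1$. The $(k,k)$ entry of $[s_e,Tq(s_e)]=0$ shows that the *current*
$$c(q)=b_k\bigl(X_q(k,k-1)-X_q(k-1,k)\bigr) \tag{3.2}$$
is independent of $k\ge\max(|u|,|v|)$.

**Lemma 3.** Let $T\in M'\setminus(\mathbb CI+\mathbb CZ)$ be even or odd. Then $c(q)\neq0$ for some $e,u,v,q$, with $q=1$ in the odd case and $\deg q\le3$ in the even case. Consequently $\inf\omega>0$.

*Proof.* If $m=|u|>|v|$, then $c(q)=b_mT(q(s_e)u,v_{m-1})$. The vectors $v_{m-1}$ span $H^{\otimes(m-1)}$. If all the stated currents vanished, Lemma 1 would give $T=0$ in the odd case, and Lemma 2 would give $T\in\mathbb CI+\mathbb CZ$ in the even case. Finally, $|c(q)|\le2b_k\|Tq(s_e)\|$ for all large $k$. ∎

For a noncrossing pairing $\pi$, let $\chi_\pi(k)=\prod_{B\in\pi}\omega_{k+\operatorname{depth}B}$, where outer pairs have depth 1. These functions span a unital algebra $\mathcal A$, because pairings can be concatenated. It contains all the functions $\omega_{k+1}\cdots\omega_{k+j}$.

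**Lemma 4.** For each $\chi\in\mathcal A$ there is a polynomial $g$ in $s_e,s_f$ with the following property. For large $k$, both $gu_k-\chi(k)u_k$ and $g^\top u_k-\chi(k)u_k$ are combinations of vectors $wu_{k+i}$ with $w$ a branch word. The pairs $(w,i)$ range over a fixed finite set, and the coefficients are fixed polynomials in the numbers $b_{k+j}$.

*Proof.* Expand $s_{h_1}\cdots s_{h_L}u_k$, where $h_i\in\{e,f\}$, into creations and annihilations. Pair each annihilation with the creation it cancels, if there is one. This gives a partial noncrossing pairing $\pi$ with no singleton inside a pair. A term contributes to the chain exactly when paired letters agree and all unpaired letters equal $e$.

So the component along the chain is $\sum_\pi(\eta_\pi,h_1\cdots h_L)W_\pi u_k$. Here $\eta_\pi$ is the tensor with $ee+ff$ on each pair and $e$ on each singleton, and $W_\pi$ does not depend on the letters. If $\pi$ has no singleton, then $W_\pi u_k=\chi_\pi(k)u_k$.

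The $\eta_\pi$ are linearly independent. Indeed, in the ordered basis $z=e+if<\bar z$, the lexicographically first word of $\eta_\pi$ has $\bar z$ exactly at the right endpoints of the pairs, and these endpoints determine $\pi$. Hence a combination of monomials isolates any given $\pi$. The claim for $g^\top$ follows by transposing the compression to the chain. ∎

**Lemma 5.** Assume $\inf\omega>0$. Let $I_j\subset\mathbb N$ be intervals with $|I_j|\to\infty$, and let $G_j\ge0$ be functions on $I_j$ with bounded averages. After passing to a subsequence, there are $k_j$ in the middle third of $I_j$, with $G_j(k_j)$ bounded, such that the limits
$$\omega^\infty_k=\lim_j\omega_{k_j+k},\qquad X^\infty(k,l)=\lim_jX(k_j+k,k_j+l)\qquad(k,l\in\mathbb Z)$$
exist. The operator $X^\infty$ commutes with the two-sided Jacobi matrix $J^\infty$ of $\omega^\infty$. Moreover:

(a) If $(\omega_k^\infty)_{k\ge0}$ is not eventually periodic, then $X^\infty$ is symmetric.

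(b) If $\omega^\infty$ is periodic with least period $p$, then $X^\infty(k,l)=0$ unless $p\mid k-l$. Also $T(wu_{k_j+k},wv_{k_j+l})\to X^\infty(k,l)$ for every branch word $w$.

*Proof.* The vectors $wu_k$, with $w$ a branch word and $k\ge|u|$, are orthonormal. Hence
$$F_j(k)=\sum_w\sum_{l\in I_j}\bigl(|T(wu_k,v_l)|^2+|T(u_l,wv_k)|^2\bigr)$$
has average at most $2\|T\|^2$ on $I_j$. We can therefore choose $k_j$ in the middle third with $G_j(k_j)+\sum_{k\in I_j}2^{-|k-k_j|}F_j(k)$ bounded. Pass to a subsequence along which the weights and all these matrix entries, translated by $k_j$, converge. The relation $[X^\infty,J^\infty]=0$ follows from $[T,s_e]=0$.

Let $P_c$ be the projection onto the continuous spectral subspace of $J^\infty$. It is real and symmetric. Fix $k$ and a branch word $w$ not beginning with $e$, and put
$$Y(a,l)=\lim_jT(e^awu_{k_j+k},v_{k_j+l}).$$
This matrix is Hilbert–Schmidt by the choice of $k_j$. It intertwines $J^\infty$ with a half-line Jacobi matrix. So $Y^*Y$ is compact and commutes with $J^\infty$, which gives $YP_c=0$. The same holds with $T,u,v$ replaced by $T^\top,v,u$.

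Apply Lemma 4 to the identity $(Tv_l,gu_k)=(Tg^\top v_l,u_k)$ and pass to the limit. We get
$$P_c[\chi,X^\infty]P_c=0 \tag{3.3}$$
for all $\chi$ in the algebra $\mathcal A$ of $\omega^\infty$. By weak closure, (3.3) holds for every bounded function $\chi(k)$ that depends only on the tail $(\omega^\infty_{k+i})_{i\ge1}$.

(a) All tails are distinct, so $\chi$ may be the indicator of a point $k$. Then $X_c=X^\infty P_c$ commutes with $yy^\top$, where $y=P_c\delta_k$. Hence $X_cy=X_c^\top y$. As $k$ is arbitrary, $X_c$ is symmetric. The eigenvalues of $J^\infty$ are simple, by constancy of the Wronskian, and have real eigenvectors. So $X^\infty(1-P_c)$ is symmetric too.

(b) Here $P_c=1$. Thus (3.3) gives the first claim, and all the matrices $Y$ vanish. For the second claim, suppress the translation by $k_j$ and write
$$T(wu_k,wv_l)=T\bigl((g_w^l)^\top wu_k,\,v_l\bigr).$$
The terms off the chain tend to zero. The rest is the finite sum $\sum_{k'}(wu_k,g_w^lu_{k'})X(k',l)$. If $k'\not\equiv l \pmod p$, then $X(k',l)\to0$. If $k'\equiv l$, then $g_w^l-g_w^{k'}\to0$, so the coefficient tends to $\delta_{kk'}$. ∎

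**Proposition 6.** Let $T\in M'\setminus(\mathbb CI+\mathbb CZ)$ be even or odd. After multiplying $\omega$ by a constant and possibly transposing $T$, there exist:

- $r\in\{1,2,4\}$, with $r=1$ if $T$ is odd;
- an $r$-periodic sequence $\omega^\infty$ with product 1 over a period;
- unit vectors $x_j,y_j$ beginning with $e$, of lengths $k_j\to\infty$ and $k_j+r$;
- a number $\theta\ne0$;

such that

(i) $\omega_{k_j+i}\to\omega_i^\infty$ for each $i$;

(ii) $T(wx_j,wy_j)\to\theta$ for each branch word $w$;

(iii) for each $\varepsilon>0$, $\lambda_{k+i}/\lambda_k\le C_\varepsilon2^{\varepsilon i}$ for all $k,i$.

*Proof.* Take a nonzero current from Lemma 3. Put $A_i=\sup_k i^{-1}\log(\lambda_{k+i}/\lambda_k)$. By subadditivity, $A_i$ converges to its infimum. Rescale $\omega$ so that this limit is 0. This does not change $M$, and it gives (iii).

Choose intervals $I_j$ of length $j$ on which the average of $\log\omega$ tends to 0. For each $i$, the average over $I_j$ of
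$$h_i(k)=A_i-i^{-1}\log(\lambda_{k+i}/\lambda_k)\ge0$$
tends to $A_i$. Choose an infinite set $\Lambda$ with $\sum_{i\in\Lambda}A_i<\infty$. Apply Lemma 5 with $G_j=\sum_{i\in\Lambda,\,i\le i_j}h_i$, where $i_j\to\infty$ slowly enough that the averages stay bounded. The resulting limit satisfies $i^{-1}\log(\omega_1^\infty\cdots\omega_i^\infty)\to0$ along $\Lambda$.

By (3.2), $X^\infty q(J^\infty)$ is not symmetric, so neither is $X^\infty$. By Lemma 5(a), the limit is eventually periodic. Its periodic tail has product 1 over a period. Choose new long intervals on which $\omega$ approaches this tail uniformly, and apply Lemma 5 again. The new limit $\omega^\infty$ is periodic.

If $T$ is odd, (3.2) shows that $X^\infty(k,l)\ne0$ for some $|k-l|=1$. If $T$ is even, we claim this for some $|k-l|\in\{2,4\}$. Otherwise the $(k,k-1)$ entries of $[X^\infty,J^\infty]=0$ show that the diagonal of $X^\infty$ is constant, and then $c(q)=0$ for $\deg q\le3$. Now apply Lemma 5(b) to this nonzero entry and translate $k_j$. ∎

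## 4. Exponential convergence

**Proposition 7.** In Proposition 6, $\omega_n-\omega_n^0=O(\varrho^n)$ for some $\varrho<1$ and some translate $\omega^0$ of $\omega^\infty$.

*Proof.* Write $x=x_j$, $y=y_j$, $k=k_j$ and $l=k+r$. Constants below do not depend on $j$.

Let $K=1+2\sup\omega/\inf\omega$, and fix an even integer $B\ge16K^2$. A *block* is one of the $B$ words obtained from $(ef)^{B/2}$ by tripling one letter. Let $\mathcal W_t$ be the set of concatenations of $t$ blocks. These $B^t$ words have length $n_t=t(B+2)$, and all their runs have length 1 or 3. Put
$$E_t=B^{-t}\sum_{w\in\mathcal W_t}\sum_a\bigl(|T(awx,wy)|+|T(wx,awy)|\bigr),$$
where $a$ ranges over the words in $e,f$ that begin with $f$ and have length at most $2B+6$.

*Step 1: we show that*
$$\lambda_{k+n_t}/\lambda_k\ge2^{-t}\quad\Longrightarrow\quad E_t\le C2^{-t}. \tag{4.1}$$
We have $T(awx,wy)=(Ty,(g_w^l)^\top awx)$. Up to the factor $(\lambda_{l+n_t}/\lambda_l)^{-1/2}$, the polynomial $g_w^l$ is a product of factors $s_h$ and of $t$ factors $s_h^3-cs_h$. Here $h$ alternates between $e$ and $f$, and $0<c\le2\sup\omega$.

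These factors are odd, so each one prepends a nonempty run to an $h$-root. On an $h$-root of length $m$, the cubic factor prepends
$$(\lambda_{m+3}/\lambda_m)^{1/2}h^3+(\omega_{m+1}+\omega_{m+2}-c)\,b_{m+1}h.$$
With $k'=|awx|$, it follows that
$$\|(g_w^l)^\top awx\|\le K^t\Bigl(\frac{\lambda_{k'+n_t}/\lambda_{k'}}{\lambda_{l+n_t}/\lambda_l}\Bigr)^{1/2}.$$
Every term of this vector ends in $wx$. So for fixed $a$ these vectors are orthogonal as $w$ varies. By Bessel's inequality and Cauchy–Schwarz, averaging over $w$ gains a factor $B^{-t/2}$.

The other terms of $E_t$ are treated in the same way, with $k$ and $l$ exchanged. The ratios $\lambda_{l+n_t}/\lambda_l$ and $\lambda_{k+n_t}/\lambda_k$ are comparable. Now (iii) with $\varepsilon=1/(B+2)$ proves (4.1).

*Step 2.* Put $\tau(w)=(\lambda_{l+|w|}/\lambda_{k+|w|})^{1/2}T(wx,wy)$, and let $\tau_t$ be its average over $\mathcal W_t$. We claim that
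$$|\tau_{t+1}-\tau_t|\le CE_t,\qquad|\omega_{k+n+r}-\omega_{k+n}|\,|\tau_t|\le CE_t\quad(n_t<n\le n_{t+1}). \tag{4.2}$$

Let $a_0$ be a block, or an alternating word of length less than $B+2$ that is empty or ends in $f$. Put $g=g_{a_0}^{l+n_t}$, with $g=1$ if $a_0$ is empty. Put $x'=a_0wx$ and $y'=a_0wy$, so that $T(x',y')=T(g^\top x',wy)$.

In $g^\top x'$, the successive factors remove runs of $a_0$ until one of them leaves a nonempty run. From then on, every factor prepends a run. So $g^\top x'$ is a multiple of $wx$ plus a bounded combination of the vectors $awx$ occurring in $E_t$. Comparing leading coefficients in (3.1), the multiple is
$$\Bigl(\frac{\lambda_{|x'|}/\lambda_{k+n_t}}{\lambda_{|y'|}/\lambda_{l+n_t}}\Bigr)^{1/2}.$$
Hence the average over $w$ of $|\tau(a_0w)-\tau(w)|$ is at most $CE_t$. This gives the first inequality.

Next, let $h\in\{e,f\}$ differ from the first letter of $x'$. From $[T,s_h^2]=0$ we get
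$$|\omega_{|y'|+1}-\omega_{|x'|+1}|\,|T(x',y')|\le C\bigl(|T(hhx',y')|+|T(x',hhy')|\bigr).$$
Here $T(hhx',y')=T(g^\top hhx',wy)$ is a bounded combination of terms of $E_t$. The same is true of $T(x',hhy')$. Averaging gives the second inequality.

*Step 3.* By (ii), there is $c>0$ such that for each fixed $t_0\ge1$ we have $|\tau_{t_0}|\ge2c$ for large $j$. Take $t_0$ large, and then $j$ large. By (i), the hypothesis of (4.1) holds at $t_0$.

Suppose it holds at $t_0,\dots,t$. Then (4.1) and (4.2) give, for $t_0\le t'\le t$,
$$|\tau_{t'}|\ge c,\qquad|\omega_{k+n+r}-\omega_{k+n}|\le C2^{-t'}\quad(n_{t'}<n\le n_{t'+1}).$$
Summing and using (i), we get $|\omega_{k+n}-\omega_n^\infty|\le C2^{-t_0}$ for all $1\le n\le n_{t+1}$. Since $\omega^\infty$ has product 1 over a period,
$$\log(\lambda_{k+n_{t+1}}/\lambda_k)\ge-C-C2^{-t_0}n_{t+1}\ge-(t+1)\log2$$
for $t_0$ large. So the hypothesis of (4.1) holds for all $t\ge t_0$, and $\omega_{n+r}-\omega_n$ decays exponentially. ∎

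## 5. The sharp rate

**Proposition 8.** If the sequence $\omega^0$ of Proposition 7 is 2-periodic, then (HS) holds.

*Proof.* The numbers $\lambda_n$ are now bounded above and away from zero. Put $x=fx_j$, $y=fy_j$, $k=|x|$ and $l=|y|$. Constants again do not depend on $j$.

For a tensor $\eta$ of even length $a$, put $Q\eta=\sum_ie_i\eta e_i$. For $a\ge2$ let $R\eta=\sum_i(\partial_{e_i}\eta)e_i$ be the cyclic rotation, and put $R\Omega=d\,\Omega$. Then $RQ\eta=\eta\kappa$. Summing now over *all* words, define
$$F_n(\eta)=\sum_{|w|=n}S(\eta wx,wy),\qquad G_n(\eta)=F_n(\eta)-\omega_{k+n+a}F_{n-1}(R\eta).$$
For $n\ge2$, moving the first letter of $wy$ across by (2.1) gives
$$F_n(\eta)=F_{n-1}(Q\eta)+\omega_{k+n+a}F_{n-1}(R\eta)-\omega_{l+n-1}F_{n-2}(\eta\kappa).$$
Equivalently,
$$G_n(\eta)=G_{n-1}(Q\eta)+(\omega_{k+n+a+1}-\omega_{l+n-1})F_{n-2}(\eta\kappa). \tag{5.1}$$
Both 2 and $l-k$ are periods of $\omega^0$. So the coefficient in parentheses is $O(\varrho^n)$, uniformly in $a$.

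Regard $F_n$ and $G_n$ as linear forms on the Hilbert sum of the spaces $H^{\otimes a}$, for even $a\ge2$. Since $T$ is bounded, $\|F_0\|,\|F_1\|,\|G_1\|\le C$. On this space $R$ is unitary, while $Q$ and $\eta\mapsto\eta\kappa$ multiply norms by $\sqrt d$. Products of consecutive weights are bounded. Therefore
$$\|F_n\|\le C\Bigl(1+\sum_{i\le n}\|G_i\|\Bigr),\qquad\|G_n\|\le\sqrt d\,\|G_{n-1}\|+C\varrho^n\|F_{n-2}\|.$$
The numbers $m_n=1+\max_{i\le n}d^{-i/2}\|G_i\|$ thus satisfy $m_n\le(1+C\varrho^n)m_{n-1}$. They are bounded, so $\|F_n\|\le Cd^{n/2}$.

Iterating (5.1) from $\eta=\Omega$ gives
$$G_n(\Omega)=G_1(Q^{n-1}\Omega)+\sum_{i=2}^nO(\varrho^i)\,F_{i-2}\bigl((Q^{n-i}\Omega)\kappa\bigr).$$
The vectors $d^{-m/2}Q^m\Omega$ are orthonormal. Divide by $d^{n/2}$ and take the $\ell^2$ norm over $n\ge2$. By Bessel's inequality, the first term contributes at most $\|G_1\|$, and the term with index $i$ contributes at most $C\varrho^i$. With $t_n=F_n(\Omega)$, we obtain
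$$\sum_{n\ge2}d^{-n}|t_n-d\,\omega_{k+n}t_{n-1}|^2\le C. \tag{5.2}$$
The same argument for $T^\top$ gives (5.2) with $\omega_{l+n}$ in place of $\omega_{k+n}$.

By (5.2), the sequence $t_n/(d^n\lambda_{k+n})$ has increments at most $Cd^{-n/2}$. By (ii), for each fixed $n$ its modulus is at least $c|\theta|$ when $j$ is large, with $c>0$ independent of $n$. Hence it has a nonzero limit when $j$ is large.

Subtracting the two versions of (5.2) now gives $\sum_nd^n|\omega_{n+r}-\omega_n|^2<\infty$. Since $\omega_n-\omega_n^0=\sum_{i\ge0}(\omega_{n+ir}-\omega_{n+(i+1)r})$, Minkowski's inequality gives (HS). ∎

## 6. Period four

In this section $\omega_n-\omega_n^0=O(\varrho^n)$, where $\omega^0$ is a positive sequence on $\mathbb Z$ with least period 4. By Proposition 6, every $T\in M'$ is even.

Let $E$ be the spectral measure of $s_e$. For real unit $e$-roots $u,v$ of lengths $m,n$, put $\nu=(TE(\cdot)v,u)$. Then $X(k,l)=\int p_k^mp_l^n\,d\nu$. If $m-n$ is odd, the even moments of $\nu$ vanish, so $\nu$ is an odd measure.

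**Lemma 9.** There is $m_0$, depending only on $\omega$, such that $\nu=0$ whenever $m,n\ge m_0$ and $m-n$ is odd.

*Proof.* We use standard Floquet theory [T, Ch. 7]. Solutions of the recurrence (3.1) for $\omega^0$ satisfy $p_{k+4}+p_{k-4}=D(x)p_k$. Here $D$ is a positive multiple of
$$x^4-\Sigma x^2+\omega_1^0\omega_3^0+\omega_2^0\omega_4^0,\qquad\Sigma=\omega_1^0+\dots+\omega_4^0.$$
Each $J_m$ has essential spectrum $\mathcal E=\{x\in\mathbb R:|D(x)|\le2\}$. The set $U=\{x>0:|D(x)|<2\}$ consists of two intervals, each mapped bijectively onto $(-2,2)$ by $D$. They are exchanged by the involution $\iota(x)=\sqrt{\Sigma-x^2}$, which preserves $D$.

*Asymptotic solutions.* Let $A_{k,m}$ and $A^0_{k,m}$ be the transfer matrices from $m$ to $k$ for $\omega$ and $\omega^0$. Fix $\varepsilon>0$ with $\varrho(1+\varepsilon)^3<1$. On a complex neighbourhood of $\mathcal E$ we have $\|(A^0_{k,m})^{\pm1}\|\le C(1+\varepsilon)^{k-m}$. Thus $B_k=(A_{k,m}^0)^{-1}A_{k,m}$ satisfies
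$$\|B_{k+1}-B_k\|\le C\varrho^k(1+\varepsilon)^{2(k-m)}\|B_k\|,$$
and it converges uniformly to $1+O(\varrho^m)$.

So there is a solution $\pi^m$ of the periodic recurrence, analytic on this neighbourhood, such that $p_k^m-\pi_k^m\to0$ uniformly and exponentially fast as $k\to\infty$, and
$$(\pi^m_{m-1},\pi^m_m)=(0,1)+O(\varrho^m). \tag{6.1}$$
For $i=0,1$, consider the Wronskians
$$w_i=b_k^0\bigl(\pi_k^m\pi^n_{k-1+4i}-\pi^m_{k-1}\pi^n_{k+4i}\bigr).$$
They do not depend on $k$. They are even functions of $x$ because $m-n$ is odd.

*The measure $\nu$ is atomic.* Let $\phi\in C_c(-2,2)$, and take a limit as in Lemma 5. The operator $D(J^\infty)$ is the sum of the shifts by $4$ and $-4$. So $Y=X^\infty\phi(D(J^\infty))$ commutes with $J^\infty$ and, by Lemma 5(b), has nonzero entries only where $4\mid k-l$. Hence
$$(YJ^\infty)(k,k-1+4i)=b_k^\infty Y(k-1,k-1+4i)=(YJ^\infty)(k-1,k+4i).$$
By uniform polynomial approximation, $YJ^\infty$ is the limit of the translates of the matrix $\int x\phi(D)p_k^mp_l^n\,d\nu$. Therefore $\int x\,\phi(D)\,w_i\,d\nu=0$.

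Let $\sigma$ be the restriction of $x\,d\nu$ to $U$. By evenness, $\int_U\phi(D)w_i\,d\sigma=0$ for all $\phi$. This says $w_i\sigma=-(w_i\circ\iota)\,\iota_*\sigma$. Eliminating $\iota_*\sigma$ gives
$$\Theta\sigma=0,\qquad\text{where }\Theta=w_0\,(w_1\circ\iota)-w_1\,(w_0\circ\iota).$$

For exactly periodic weights, $w_i=b_m^0p^n_{m-1+4i}$, with $p^n$ extended to a solution on $\mathbb Z$. Since $D\circ\iota=D$, the function $\Theta$ is unchanged under $m\mapsto m+4$. We may therefore take $m=n-1$ or $m=n-3$. Then one of $w_0,w_1$ is a nonzero constant and the other is an even polynomial of degree two. So $\Theta$ is a nonzero multiple of $x^2-\iota(x)^2$, which has no zero in $U$.

For general $\omega$, fix $x_0\in U$. The periodic transfer matrices are bounded at $x_0$ and at $\iota(x_0)$. By (6.1), $\Theta(x_0)=-\Theta(\iota x_0)$ is nonzero for all large $m,n$. By analyticity, $\Theta$ then has only countably many zeros in $U$.

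The spectrum of $J_m$ outside $U\cup(-U)$ is countable. So $\nu$ is atomic, and each atom is a common eigenvalue of $J_m$ and $J_n$.

*There are no common eigenvalues.* Suppose $x_j\to x$, where $x_j$ is a common eigenvalue of $J_{m_j}$ and $J_{n_j}$, with $m_j,n_j\to\infty$ and $m_j-n_j$ odd. We may assume that $m_j\equiv m$ and $n_j\equiv n$ modulo 4, with $m=n\pm1$. We will produce a nonzero solution of the periodic recurrence vanishing at the adjacent sites $m-1$ and $n-1$, which is impossible.

Suppose $x\notin\mathcal E$. The matrices $J_{m_j}$ and $J_{n_j}$ converge in norm to the periodic half-line matrices starting at $m$ and $n$. So $x$ is an eigenvalue of both. The decaying solution at $x$ is unique up to a scalar, and it vanishes at both sites.

Suppose $x\in\mathcal E$. For large $j$, the solutions $\pi^{m_j}(x_j)$ and $\pi^{n_j}(x_j)$ both decay at $+\infty$. They are therefore proportional, and are eigenvectors of the shift by 4. Normalize them on one period and pass to a limit. By (6.1), the limit vanishes at both sites. ∎

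**Proposition 10.** The algebra $M'$ is abelian. If $M'\not\subset\mathbb CI+\mathbb CZ$, then $\omega_n=\omega^0_n$ for all $n\ge1$.

*Proof.* For an $e$-root $u$ and any $y$, two applications of (2.1) give
$$S(feu,fy)=\omega_{|y|+1}S(eu,y)+S(u,effy). \tag{6.2}$$
If $|u|,|y|\ge m_0$, the last term vanishes, by Lemma 9 and evenness.

Let $u,v$ be $e$-roots of lengths at least $m_0$. Applying (6.2) to $S$ and to $S^\top$ gives
$$S(feu,fev)=\omega_{|v|+2}S(eu,ev)=\omega_{|u|+2}S(eu,ev).$$
Iterating, with $e$ and $f$ exchanged at each step, we obtain
$$S(eu,ev)\ne0\quad\Longrightarrow\quad\omega_{|u|+i}=\omega_{|v|+i}\ \text{ for all }i\ge2. \tag{6.3}$$

We claim that for all $T\in M'$, all $e$, all $e$-roots $u$ and all $y$,
$$S(eu,y)=0\qquad\text{if }|eu|-|y|\equiv2\pmod4. \tag{6.4}$$
First let $|u|,|y|\ge m_0$. If $S(eu,y)\ne0$, then $S(efeu,efy)\ne0$ by (6.2). By (6.3), $\omega^0$ would then be 2-periodic, which it is not.

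In general, (6.2) expresses $S(eu,y)$ through $S(feu,fy)$ and $S^\top(effy,u)$. Both are of the form (6.4), with $\min(|u|-1,|y|)$ increased by one. Descending induction proves the claim.

Now let $u,v$ be roots of arbitrary lengths $m,n$ with $m-n$ odd. By (6.4), the measure $x\,d\nu$ annihilates a polynomial of each degree congruent to $m-n-1$ modulo 4. By transposition, the same holds for each degree congruent to $n-m-1$. These polynomials are even, and together they have all even degrees. Since $\nu$ is odd, $\nu=0$. Thus Lemma 9 and (6.3) hold with $m_0=0$.

Taking $v=\Omega$ gives $T(e^{2j+1}fy,\Omega)=0$ for all $j,e,f,y$. Using $j=0,1,\dots$ in turn, we find
$$T\Omega=\sum_kc_k\kappa^k.$$
The closed span $\mathcal L$ of the $\kappa^k$ is the cyclic subspace of $\Delta=\sum_is_{e_i}^2$ generated by $\Omega$. So $M'$ preserves $\mathcal L$. It acts faithfully there by Lemma 1, and it commutes with the cyclic self-adjoint operator $\Delta|_{\mathcal L}$. Hence $M'$ is abelian.

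Suppose that $T\notin\mathbb CI+\mathbb CZ$. We have
$$b_1Te=s_eT\Omega=\sum_k(b_{2k+1}c_k+b_{2k+2}c_{k+1})\,e\kappa^k.$$
Some coefficient with $k\ge1$ is nonzero, since otherwise $T\Omega\in\mathbb C\Omega+\mathbb C\zeta$. So $S(eu,e)\ne0$ for $u=f^{2k}$. By (6.4), $k$ is even. By (6.3), $\omega_{2k+i}=\omega_i$ for $i\ge2$.

It remains to treat $i=1$. Equations (2.1) and (6.4) give
$$\begin{aligned}
S(eu,e)&=S(eeu,\Omega)+\omega_{2k+1}S(u,\Omega)=S(u,ee)+\omega_1S(u,\Omega),\\
0=S(feeu,f)&=S(eeu,ff)+\omega_1S(eeu,\Omega),\\
0=S(eu,eff)&=S(eeu,ff)+\omega_{2k+1}S(u,ff).
\end{aligned}$$
Also $S(u,ff)=S(u,ee)$, because $S(u,\cdot)$ vanishes on orthogonal pairs by (6.4). Thus $\omega_1S(eeu,\Omega)=\omega_{2k+1}S(u,ee)$. The first line now gives $\omega_1S(eu,e)=\omega_{2k+1}S(eu,e)$. So $\omega$ is periodic, and it must equal $\omega^0$. ∎

**Proof of A(2).** By Proposition 10, $M'$ is abelian. Put $Vu=u\kappa$. Write $xy^*$ for a rank-one operator and $x\wedge y=xy^*-yx^*$. For real $h$, direct computation using $b_{n+4}=b_n$ for $n\ge1$ gives
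$$\begin{aligned}
[s_h,V^2+V^{*2}]&=b_4\,h\kappa\wedge\Omega,\\
[s_h,VV^*]&=b_2\,h\wedge\kappa,\\
[s_h,\Omega\Omega^*]&=b_1\,h\wedge\Omega,\\
[s_h,\kappa\Omega^*+\Omega\kappa^*]&=b_3\,h\kappa\wedge\Omega+b_1\,h\wedge\kappa+b_2\,h\wedge\Omega.
\end{aligned}$$
Hence $M'$ contains
$$\frac{b_3}{b_4}(V^2+V^{*2})+\frac{b_1}{b_2}VV^*+\frac{b_2}{b_1}\Omega\Omega^*-\kappa\Omega^*-\Omega\kappa^*.$$
On the closed span of the vectors $e\kappa^{2k}$, this operator is a Jacobi matrix with eventually constant coefficients. It therefore has a nonzero absolutely continuous part, and $M'$ is not atomic. ∎

**Proof of A(3) for $d<\infty$.** If $M'\not\subset\mathbb CI+\mathbb CZ$, Propositions 6 and 7 show that $\omega$ converges exponentially to a sequence whose least period is 1, 2 or 4. By Propositions 8 and 10, we are then in case (1) or (2). So in case (3), $M'\subset\mathbb CI+\mathbb CZ$. The form $Z$ is bounded exactly when $\zeta\in\mathcal F$. In that case it lies in $M'$ and is a multiple of the projection onto $\mathbb C\zeta$. ∎

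## 7. Free group factor summands

**Proof of B(1).** The case $\alpha=\beta$ is Voiculescu's, so let $\alpha\ne\beta$. The projection $P$ onto the even lengths lies in $M(\omega^0)$. For $d=\infty$ this holds because $\omega^0_{N+1}\in M(\omega^0)$. For $d<\infty$ it holds because the commutant has no nonzero odd element, by Proposition 6.

Let $(x_i)_{i=1}^d$ be a semicircular family over $\mathbb Cp\oplus\mathbb Cq$, in the sense of [S1], with covariance
$$\mathbb E(x_iqx_j)=\delta_{ij}\,\alpha p,\qquad\mathbb E(x_ipx_j)=\delta_{ij}\,\beta q.$$
The algebra $\mathcal M_d=W^*(p,q,x_1,x_2,\dots)$ has a trace with $\tau(p)=\beta/(\alpha+\beta)$. It is the algebra of the weighted graph with two vertices joined by $d$ edges.

Moments of the $x_i$ in the state $\tau(p\,\cdot)/\tau(p)$ are sums over noncrossing pairings of equal indices. A pair has weight $\alpha$ at odd depth and $\beta$ at even depth. These are the vacuum moments of the $s_{e_i}$. So $\mathcal F\cong L^2(\mathcal M_d)p$, with $s_{e_i}$ and $P$ corresponding to $x_i$ and $p$. Hence $M(\omega^0)$ is $\mathcal M_d$ cut down by the central support of $p$.

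For finite $d$, Hartglass's theorem [H, §3] states the following.

- If $1/d\le\alpha/\beta\le d$, then $\mathcal M_d\cong L(\mathbb F_{t_d})$, where $t_d=2(d+1)\tau(p)\tau(q)$ is the free dimension. In this range the inclusion $\mathcal M_d\subset\mathcal M_{d+1}$ is a standard embedding.
- Otherwise $\mathcal M_d\cong L(\mathbb F_t)\oplus\mathbb C$, and the atom lies strictly under whichever of $p,q$ has larger trace.

This proves the finite case. An inductive limit of standard embeddings with $t_d\to\infty$ is $L(\mathbb F_\infty)$ [D], which proves the case $d=\infty$. ∎

**Proof of A(1) and B(2).** By B(1) we may assume $d<\infty$. Following Ricard's method for the $t$-gaussians [R], we show that one vacuum state is normal on the other algebra.

Rescale so that $\alpha\beta=1$. Let $(\mu,\nu)$ be $(\omega^0,\omega)$ or $(\omega,\omega^0)$; superscripts indicate the weights used. Both $\lambda^\mu$ and $\lambda^\nu$ are bounded above and away from zero.

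Define noncommutative polynomials, linear in $v$, by $P_\Omega^\nu=1$ and $P^\nu_{hv}=\mathsf x_hP_v^\nu-\nu_{|v|}P^\nu_{\partial_hv}$. Then $P_v^\nu(s^\nu)\Omega=(\lambda^\nu_{|v|})^{1/2}v$. Define linear forms on $H^{\otimes(m+n)}$ by
$$S_{m,n}(\tilde uv)=\bigl(P_v^\nu(s^\mu)\Omega,\,P_u^\mu(s^\mu)\Omega\bigr),\qquad|u|=m,\ |v|=n.$$
They vanish unless $n-m$ is even and nonnegative. Also $S_{m,m}(\tilde uv)=\lambda_m^\mu(u,v)$.

Put $\hat S_{m,n}(\tilde ughv)=(g,h)S_{m-1,n-1}(\tilde uv)$, with $\hat S_{m,n}=0$ if $mn=0$. Then $\|\hat S_{m,n}\|=\sqrt d\,\|S_{m-1,n-1}\|$. Let $B_{m,n}=S_{m,n}-\mu_m\hat S_{m,n}$. The symmetry of $s_h^\mu$ gives, as in (2.1),
$$B_{m,n+1}=B_{m+1,n}+(\mu_{m+1}-\nu_n)\hat S_{m+1,n}.$$
Since $B_{j,j}=0$ for $j\ge1$, telescoping gives, for $k\ge1$,
$$S_{m,m+2k}=\mu_m\hat S_{m,m+2k}+\sum_{i=1}^k(\mu_{m+i}-\nu_{m+2k-i})\,\hat S_{m+i,m+2k-i}.$$
Put $a_k=\sup_m\|S_{m,m+2k}\|/(d^{m/2}\lambda_m^\mu)$, so that $a_0=1$. Take norms, divide by $d^{m/2}\lambda_m^\mu$, and iterate in $m$. This yields
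$$a_k\le C\sum_{i=1}^kd^{i/2}a_{k-i}\sum_{m\ge0}|\mu_{m+i}-\nu_{m+2k-i}|,\qquad C=\frac{\sup\lambda^\mu}{\inf\lambda^\mu}. \tag{7.1}$$

Suppose $(a_k)\in\ell^2$, and let $\varphi_\mu$ be the vacuum state for $\mu$. Then the sum over words
$$\eta=\sum_w\varphi_\mu(P_w^\nu)\,(\lambda^\nu_{|w|})^{-1/2}\,w$$
converges in $\mathcal F$, and $\varphi_\mu(g)=(g(s^\nu)\Omega,\eta)$ for every polynomial $g$. So $\varphi_\mu$ extends to a normal functional on $M(\nu)$, which is positive by Kaplansky density. Its GNS representation is a normal surjection $M(\nu)\to M(\mu)$ that matches the generators.

Let $\epsilon_n=\sum_{m\ge n}|\omega_m-\omega_m^0|$. Under (HS), $(d^{n/2}\epsilon_n)\in\ell^2$ by Young's inequality.

Take $(\mu,\nu)=(\omega^0,\omega)$. The inner sum in (7.1) is $\epsilon_{2k-i}\le\epsilon_k$. Hence $a_k\le Cd^{k/2}\epsilon_k\sigma_{k-1}$, where $\sigma_k=\sum_{j\le k}d^{-j/2}a_j$. It follows that $\sigma_k\le(1+C\epsilon_k)\sigma_{k-1}$, so $\sigma_k$ is bounded and $(a_k)\in\ell^2$. Thus $M(\omega^0)$ is a normal quotient of $M(\omega)$, hence a direct summand. This proves A(1).

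Now take $(\mu,\nu)=(\omega,\omega^0)$. The inner sum is $\epsilon_i$. If $\sum_nd^{n/2}|\omega_n-\omega_n^0|$ is small enough, then $C\sum_id^{i/2}\epsilon_i<1$, and (7.1) gives $(a_k)\in\ell^1$. We then have normal surjections in both directions that match the generators, so they are inverse isomorphisms. This proves B(2). ∎
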